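\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\smallGL}{GL_{n-1}(\RR)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Mirabolic invariant forms]{A short proof of Kemarsky's theorem on
distinguished representations of $GL_n(\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemarsky showed that on an irreducible $GL_n(\RR)$-distinguished representation of
$GL_n(\CC)$, the real mirabolic subgroup and the whole of $GL_n(\RR)$ fix the same
continuous linear forms. His argument rests on the archimedean multiplicity one theorem.
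We give a short proof which does not quote that theorem. The required symmetry of invariant
distributions is obtained directly, from a trace identity and an induction on the degree of
Hermite functions.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Put $G=GL_n(\CC)$ and $H=GL_n(\RR)$, and let
$$P=\{h\in H \mid (0,\dots,0,1)h=(0,\dots,0,1)\}$$
be the mirabolic subgroup of $H$. It contains $\smallGL$, embedded by
$g\mapsto \operatorname{diag}(g,1)$. The group $H$ acts by conjugation on $M=M_n(\RR)$,
hence on the Schwartz space $\Sch(M)$ and on the space $\Sch^*(M)$ of tempered
distributions. The transpose of a matrix $x$ is written $x^\top$.

By an admissible representation $(\pi,V)$ of $G$ we mean a smooth Fr\'echet representation
of moderate growth whose Harish-Chandra module is admissible and finitely generated
\cite[Chapter 11]{Wal}. We write $V^*$ for its continuous dual, and call it
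$H$-distinguished if $(V^*)^H\neq0$. Our aim is a new proof of the following result.

\begin{thm}[Kemarsky {\cite[Theorem 1.1]{Kem}}]\label{main thm}
If $(\pi,V)$ is an irreducible admissible representation of $G$ which is
$H$-distinguished, then
$$(V^*)^P=(V^*)^H.$$
\end{thm}

The representation need not be unitary or generic. For the $p$-adic analogue see
\cite{Ok} and \cite[Section 3]{O}. The proof has two steps.

\smallskip
\noindent Step 1 (Section \ref{sec reduction}): We construct a continuous $H$-map
$\Sch(M)\to V$ with dense image. This reduces the theorem to the next statement.

\begin{prop}\label{main prop}
$\Sch^*(M)^P=\Sch^*(M)^H$.
\end{prop}

\noindent Step 2 (Section \ref{sec transpose}): We establish the following symmetry.

\begin{prop}\label{transpose}
Every $\smallGL$-invariant tempered distribution on $M$ is fixed by $x\mapsto x^\top$.
\end{prop}

Proposition \ref{main prop} follows at once. It is trivial for $n=1$. For $n\ge2$, a
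$P$-invariant tempered distribution equals its transpose by Proposition \ref{transpose}, so
it is $P^\top$-invariant as well. The set $P\cup P^\top$ contains all elementary unipotent
matrices and all $\operatorname{diag}(t,1,\dots,1)$ with $t\neq 0$, so it generates $H$.

This deduction is the one used in \cite{Kem}, where it is credited to Gourevitch.
Proposition \ref{transpose} is also known. It is the distributional form, for tempered
distributions, of the multiplicity one theorem of Aizenbud--Gourevitch \cite{AG} and
Sun--Zhu \cite{SZ2}. That theorem is quoted in \cite{Kem} and carries the difficulty of
Theorem \ref{main thm}. Its proofs go by descent to the nilpotent cone and a study of
nilpotent orbits, and the one in \cite{AG} relies on the theory of $D$-modules. Here
Proposition \ref{transpose} is proved in under two pages from two classical facts: the first
fundamental theorem for the orthogonal group, and the density of the Hermite functions.
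Step 1 is shorter than its counterpart in \cite{Kem} too. It needs no completed tensor
products, no Frobenius descent, and no passage from tempered to arbitrary distributions.
(The auxiliary statements of \cite{Kem} on arbitrary distributions are therefore neither
used nor reproved.)

Testing an invariant distribution against polynomials times a Gaussian, in order to reduce
to invariant theory modulo a quadratic ideal, is the method of Li--Xiao--Yu
\cite[Theorem 3.2]{LXY} and Ge \cite{Ge}. They apply it to complex symmetric pairs; see
\cite{LX} for twisted linear periods. We include the few lines of it that we need. What we
add is Lemma \ref{key lemma}, which makes the method work for $\smallGL$ acting on $M$; we
have not seen this application elsewhere. The reordering of words in the proof of that lemma
is a familiar device for Calogero--Moser spaces, cf.\ \cite{EG}. Step 1 condenses the
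reduction in \cite{Ber,O,Kem}. Our chart $x\mapsto(I_n+ix)H$ is a form of the Cayley
transform of \cite{O,Kem}, and invariant cut-off functions are used in \cite{AGS,Kem}.

The main use of Theorem \ref{main thm} in \cite{Kem} concerns a generic unitary
distinguished representation: integrating its Whittaker functions over $P$, modulo the
upper unipotent subgroup, gives an $H$-invariant form.

\section{Notation and preliminaries}

This section lists the results that we quote. The first two are used only in Step 1, and
the others only in Step 2.

For a matrix $g$ let $|g|$ be its Euclidean norm. The Schwartz space $\Sch(G)$ consists of
the smooth functions $f$ on $G$ for which all the seminorms
$$\sup_{g\in G}\,\big(|g|+|\det g|^{-1}\big)^N\,|\partial^\alpha f(g)|$$
are finite. The derivatives are taken in the real coordinates of $M_n(\CC)$.

Let $(\pi,V)$ be an admissible representation of $G$, with contragredient
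$(\tilde\pi,\tilde V)$. We regard $V$ as a subspace of $\tilde V^*$, and denote the action of
$G$ on $\tilde V^*$ by $\pi$ too. Integrals with values in $\tilde V^*$ are understood
weakly, that is, after evaluation at each vector of $\tilde V$.

\begin{thm}[{\cite[Section 2.1]{AGS}, \cite[Section 3]{SZ1}}]\label{smoothing}
For each $\lambda\in\tilde V^*$, the formula
$$f\mapsto\pi(f)\lambda=\int_G f(g)\,\pi(g)\lambda\,dg$$
defines a continuous map $\Sch(G)\to V$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.4.2]{AGS}}]\label{contragredient}
If $\pi$ is irreducible, then $\tilde\pi$ is isomorphic to the representation
$g\mapsto\pi\big((g^\top)^{-1}\big)$.
\end{thm}

Let $R$ be the algebra of complex-valued polynomial functions on $M$, and let
$\gamma(x)=\exp\big(-\tfrac12\tr(xx^\top)\big)$. The space $R\gamma$ is the span of the
Hermite functions.

\begin{thm}[{\cite[Appendix to Section V.3]{RS}}]\label{Hermite}
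The space $R\gamma$ is dense in $\Sch(M)$.
\end{thm}

\begin{thm}[First fundamental theorem, {\cite[Chapter II]{Weyl}}]\label{FFT}
The $O(m)$-invariant linear forms on $(\RR^m)^{\otimes r}$ are spanned by the complete
contractions, i.e.\ the forms obtained by splitting the $r$ factors into pairs and applying
the scalar product to each pair. In particular they all vanish if $r$ is odd.
\end{thm}

For $n\ge2$ we write the elements of $M$ in blocks,
$$x=\begin{pmatrix}a&u\\ v^\top&d\end{pmatrix},\qquad
a\in M_{n-1}(\RR),\quad u,v\in\RR^{n-1},\quad d\in\RR,$$
and we abbreviate $b=a^\top$. Transposition of $x$ exchanges $a$ with $b$ and $u$ with $v$.
An element $g$ of $K=O(n-1)$ sends $(a,u,v,d)$ to $(gag^\top,gu,gv,d)$.

A \emph{word} of length $k\ge0$ is a product of $k$ matrices, each of which is $a$ or $b$.
The empty word is $I_{n-1}$. Let $\mathcal L$ be the set of the five linear maps
$M_{n-1}(R)\to R$ given by
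$$w\mapsto\tr w,\qquad w\mapsto y^\top wz\quad\big(y,z\in\{u,v\}\big).$$

\begin{cor}\label{generators}
The algebra $R^K$ is generated by $d$ and the polynomials $\ell(w)$, where
$\ell\in\mathcal L$ and $w$ is a word.
\end{cor}

\begin{proof}
View $a$ as an element of $\RR^{n-1}\otimes\RR^{n-1}$. An invariant which is homogeneous in
each of $a,u,v,d$ is a power of $d$ times
$T(a^{\otimes i}\otimes u^{\otimes j}\otimes v^{\otimes l})$, for some linear form $T$.
Averaging over $K$, we may take $T$ invariant. By Theorem \ref{FFT} it suffices to consider
a complete contraction $T$. Each factor $a$ has two indices and each factor $u$ or $v$ has
one, so $T$ links the factors into disjoint cycles and paths. A cycle contributes the trace
of a word $w$, and a path contributes some $y^\top wz$.
\end{proof}

\section{Proposition \ref{main prop} implies Theorem \ref{main thm}}\label{sec reduction}

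\begin{lem}\label{dense map}
Let $(\pi,V)$ be as in Theorem \ref{main thm}. There is a continuous $H$-equivariant linear
map $A:\Sch(M)\to V$ with dense image.
\end{lem}

\begin{proof}
Since $H$ is stable under $g\mapsto(g^\top)^{-1}$, Theorem \ref{contragredient} provides a
non-zero $\lambda\in(\tilde V^*)^H$. Consider the polynomial $\Delta(x)=|\det(I_n+ix)|^2$ and
the open set $\Omega=\{x\in M\mid\Delta(x)>0\}$. For $F\in\Sch(M)$ put
$$A(F)=\int_\Omega F(x)\,e^{-1/\Delta(x)}\,\pi(I_n+ix)\lambda\,dx .$$

\emph{$A$ is a continuous map into $V$.} Let $G_0=\{g\in G\mid\det\re g\neq0\}$. The map
$(x,h)\mapsto(I_n+ix)h$ is a diffeomorphism $\Omega\times H\to G_0$, with inverse
$h=\re g$, $x=(\im g)(\re g)^{-1}$. In these coordinates the Haar measure
$|\det g|^{-2n}\,d(\re g)\,d(\im g)$ of $G$ equals $\Delta(x)^{-n}\,dx\,dh$, where $dh$ is a
Haar measure on $H$. Fix $\phi\in C_c^\infty(H)$ with $\int\phi\,dh=1$, and set
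$$f_F\big((I_n+ix)h\big)=F(x)\,e^{-1/\Delta(x)}\Delta(x)^n\,\phi(h).$$
Extend $f_F$ by zero to $G$. The result is smooth, because on its support $h=\re g$ stays in
a fixed compact subset of $H$. For the same reason the chain rule gives, for all $N$ and
$\alpha$,
\begin{multline*}
\big(|g|+|\det g|^{-1}\big)^N|\partial^\alpha f_F(g)|\\
\le C\big(1+|x|+\Delta(x)^{-1}\big)^{N'}e^{-1/\Delta(x)}
\sum_{|\beta|\le|\alpha|}|\partial^\beta F(x)|,
\end{multline*}
with $C$ and $N'$ independent of $F$ and of $g=(I_n+ix)h$. The exponential absorbs the powers
of $\Delta^{-1}$, so $F\mapsto f_F$ is a continuous map $\Sch(M)\to\Sch(G)$. As $\lambda$ is
$H$-invariant, $A(F)=\pi(f_F)\lambda$, and Theorem \ref{smoothing} applies.

\emph{$A$ is equivariant.} Both $\Delta$ and $dx$ are invariant under conjugation, and
$\pi(h)\pi(I_n+ix)\lambda=\pi(I_n+ihxh^{-1})\lambda$ for $h\in H$.

\emph{$A$ has dense image.} If $f\in C_c^\infty(G_0)$, then $\pi(f)\lambda=A(F)$, where
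$F\in C_c^\infty(\Omega)$ is given by
$$F(x)=e^{1/\Delta(x)}\Delta(x)^{-n}\int_Hf\big((I_n+ix)h\big)\,dh.$$
The translates of $G_0$ by scalar matrices cover $G$. Indeed, for $g\in G$ the polynomial
$t\mapsto\det(\re g+t\im g)$ is non-zero at $t=i$, hence at some real $t$, and for this $t$
we have $(1-it)g\in G_0$. By Schur's lemma, scalar matrices act on $V$ by scalars. A
partition of unity now shows that the image of $A$ contains $\pi(C_c^\infty(G))\lambda$. This
is a $G$-invariant subspace of $V$, and it is non-zero because $\lambda\neq0$. It is dense
since $V$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}, given Proposition \ref{main prop}]
Let $\mu\in(V^*)^P$. The tempered distribution $\mu\circ A$ is $P$-invariant, hence
$H$-invariant. So for $h\in H$ the continuous forms $\mu\circ\pi(h)$ and $\mu$ agree on the
image of $A$, and therefore on $V$. Thus $(V^*)^P\subseteq(V^*)^H$. The reverse inclusion is
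clear.
\end{proof}

\section{Proof of Proposition \ref{transpose}}\label{sec transpose}

We may assume $n\ge2$. For $p\in R$ put $p^\tau(x)=p(x^\top)$. The upper left block of
$xx^\top-x^\top x$ is
$$Q=ab-ba+uu^\top-vv^\top .$$
Let $J\subset R$ be the ideal generated by the entries of $Q$. These entries are quadratic
forms which change sign under $\tau$. Hence $J$ is homogeneous and $\tau$-stable.

\begin{lem}\label{key lemma}
If $p\in R^K$, then $p-p^\tau\in J$.
\end{lem}

\begin{proof}
The set $B=\{p\in R\mid p-p^\tau\in J\}$ is a subalgebra of $R$ which contains $J$ and $d$.
By Corollary \ref{generators}, it suffices to show that $\ell(w)\in B$ for all
$\ell\in\mathcal L$ and all words $w$. Let $k\ge0$, and assume this for the words of length
less than $k$.

First we check that the order of the letters does not matter. Let $w=w_1abw_2$ and
$w'=w_1baw_2$ be words of length $k$. Modulo $J$ we have $ab-ba\equiv vv^\top-uu^\top$, so
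for $y,z\in\{u,v\}$,
\begin{align*}
\tr(w-w')&\equiv v^\top w_2w_1v-u^\top w_2w_1u,\\
y^\top(w-w')z&\equiv(y^\top w_1v)(v^\top w_2z)-(y^\top w_1u)(u^\top w_2z).
\end{align*}
The right-hand sides involve only shorter words, so they lie in $B$. Consequently, for
$\ell\in\mathcal L$ and $w$ of length $k$, the class of $\ell(w)$ in the vector space $R/B$
depends only on $\ell$ and on the number $j$ of letters $b$ in $w$. Denote this class by
$\ell_j$.

Now let $s\in\RR$ and $c=a+sb$. The substitution $\tau$ replaces $c$ by $c^\top$ and
exchanges $u$ and $v$. It therefore fixes each of $\tr c^k$, $u^\top c^kv$ and
$v^\top c^ku$, and it exchanges $u^\top c^ku$ with $v^\top c^kv$. Since $ab-ba=cb-bc$, we have
$\tr\big(c^k(ab-ba)\big)=0$, and so
$$u^\top c^ku-v^\top c^kv=\tr(c^kQ)\in J .$$
Thus $\ell(c^k)\in B$ for all five $\ell\in\mathcal L$. Expanding $c^k$ into words, we get
$$\sum_{j=0}^k\binom kj s^j\,\ell_j=0\quad\text{in }R/B .$$
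As $s$ is arbitrary, every $\ell_j$ is zero. This completes the induction.
\end{proof}

What remains is the Gaussian argument of \cite{LXY,Ge}, in our setting.

\begin{proof}[Proof of Proposition \ref{transpose}]
Let $\xi\in\Sch^*(M)$ be $\smallGL$-invariant. Its transpose $\xi^\top$ is invariant too, and
hence so is $\eta=\xi-\xi^\top$. Define a linear form on $R$ by
$$E(p)=\eta(p\gamma).$$
By Theorem \ref{Hermite} it is enough to show that $E=0$. Since $\gamma$ is fixed by $K$ and
by transposition, $E$ is $K$-invariant and $E(p^\tau)=-E(p)$.

For $Y\in M_{n-1}(\RR)$, placed in the upper left corner of $M$, let $D_Y$ be the derivative
along the vector field $x\mapsto Yx-xY$. This field is linear, so $D_Y$ preserves the space
of homogeneous polynomials of each degree. Moreover,
$$D_Y\gamma=-\tr\big((Yx-xY)x^\top\big)\gamma=-\tr(YQ)\,\gamma .$$
The invariance of $\eta$ gives $\eta\big(D_Y(q\gamma)\big)=0$ for all $q\in R$, that is,
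\begin{equation}\label{lowering}
E\big(\tr(YQ)\,q\big)=E(D_Yq).
\end{equation}

Let $r\ge0$, and suppose that $E$ vanishes on the polynomials of degree less than $r$. A
homogeneous element of $J$ of degree $r$ is a sum of products $\tr(YQ)\,q$ with $q$
homogeneous of degree $r-2$ (an empty sum if $r<2$). By \eqref{lowering}, $E$ vanishes on
every such element. Now let $p\in R$ be homogeneous of degree $r$, and let $p_0\in R^K$ be
its average over $K$. By Lemma \ref{key lemma}, $p_0-p_0^\tau$ is a homogeneous element of
$J$ of degree $r$. Hence
$$2E(p)=2E(p_0)=E(p_0-p_0^\tau)=0 .$$
By induction $E=0$, and so $\xi=\xi^\top$.
\end{proof}

With this, Proposition \ref{main prop} and Theorem \ref{main thm} are proved as well.

\end{document}
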